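\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\title{An elementary proof of the structure theorem\\
for multiple tilings by polygonal regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a polygon whose edges come in parallel pairs, and suppose that its
translates by a multiset $\Lambda$ tile the plane multiply. Kolountzakis proved
that, under a mild condition on the directions determined by the pairs of edges,
$\Lambda$ is a finite union of translated $2$-dimensional lattices. This covers
all convex polygons other than parallelograms. His proof rests on Cohen's
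idempotent theorem. We give a short and self-contained proof of the full result
which uses no Fourier Analysis. The multiplicity function of $\Lambda$ satisfies
one difference equation for each pair of edges. Averaging splits it into doubly
periodic functions, and a limit along an arithmetic progression shows that these,
suitably grouped, take non-negative integer values.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary proof of the theorem of
Kolountzakis \cite{K00} on the structure of multiple tilings of the plane by
translates of a polygon. We keep his terminology.

\begin{dfn}[Tiling]
Let $K$ be a polygon and $\Lambda$ a discrete multiset in $\RR^2$. We call
$K+\Lambda$ a \underline{multiple tiling}, at level $w\in\{1,2,\ldots\}$, if
\[
\sum_{\lambda\in\Lambda}\one_K(x-\lambda)=w
\qquad\text{for almost every } x\in\RR^2 .
\]
\end{dfn}

\begin{dfn}[Pairing property]
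A polygon has the \underline{pairing property} if each direction that occurs
among its edges occurs exactly twice.
\end{dfn}

\begin{dfn}[Lattices, quasi-periodic multisets]
A \underline{lattice} is a group $\ZZ u+\ZZ v$ with $u,v\in\RR^2$ linearly
independent. A multiset is \underline{quasi-periodic} if it is a finite union of
translated lattices, multiplicities being added.
\end{dfn}

\noindent{\bf Remark.}
Polygons need not be convex or connected. A polygon $K$ is a finite union of
closed non-degenerate triangles. Its boundary is made up of finitely many edges,
which are segments. Two edges share at most one point, and along each edge $K$
lies on one fixed side.

\medskip
If a polygon with the pairing property tiles multiply, then each pair of parallel
edges is described by two vectors: the vector $e$ along the edges and the vector
$\tau$ that carries one edge to the other. The main result of \cite{K00} says
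that $\Lambda$ is quasi-periodic unless some line is parallel to $e$ or to $\tau$
for every pair. It follows that convex polygons other than parallelograms have
only quasi-periodic multiple tilings. These are Theorems 9 and 10 in the arXiv
version of \cite{K00}, and Theorems \ref{th:main} and \ref{th:convex} below.

The proof in \cite{K00} shows that the distributional Fourier Transform of the
counting measure of $\Lambda$ is a discrete measure. It then applies Cohen's
idempotent theorem \cite{C60}, in a form due to Meyer \cite{M70}, determines the
discrete sets in the coset ring of $\RR^2$, and removes their lower-dimensional
parts by a density argument. The same machinery is behind the three-dimensional
theorem of Gravin, Kolountzakis, Robins and Shiryaev \cite{GKRS}; see also the
survey \cite{K24}. The later results of Liu \cite{L18} and Yang \cite{Y18} on
convex polygons take the theorem as their starting point. We know of no earlier
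proof that avoids the idempotent theorem. The proof below quotes none of these
results, and its most advanced tool is the diagonal argument for bounded
sequences.

In \S\ref{sec:differences} we turn the tiling condition into difference
equations. The cancellation of opposite edges from which we start is also the
first step of \cite{K00}, and our equation corresponds to the product of two
sines that appears in the Fourier Transform computed there.

In \S\ref{sec:structure} we solve these equations by means of two lemmas.
Lemma \ref{lm:split} is the standard averaging argument from the theory of
periodic decompositions; see Laczkovich and R\'ev\'esz \cite{LR90}, Gajda
\cite{G92} and the survey \cite{FR13}. Such decompositions were applied to
configurations and tilings in $\ZZ^d$ by Kari and Szabados \cite{KS20} and by
Greenfeld and Tao \cite{GT21}, and to sparse configurations and Delone sets by
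Herva and Kari \cite{HK24,HK25}. The pieces that we obtain are indexed by the
choices of one vector from each pair $\{e,\tau\}$; such choices appear on the
Fourier side in \cite{GKRS}. A priori the pieces are only real-valued. The step
that replaces the idempotent theorem is Lemma \ref{lm:integer}, which recovers
multisets from them.

\medskip
\noindent{\bf Notation.}\\
1. We write $\delta_\Lambda(x)$ for the multiplicity of $x$ in $\Lambda$. Thus
$\delta_\Lambda$ is an ordinary function $\RR^2\to\{0,1,2,\ldots\}$. Unless we say
otherwise, identities between functions hold at every point.\\
2. For $f:\RR^2\to\RR$ and $a\in\RR^2$ let $\Delta_af(x)=f(x+a)-f(x)$. These
operators commute with each other and with translations. We say that $f$ has
period $a$ if $\Delta_af=0$, and that $f$ is $L$-periodic if it has every element
of $L$ as a period.\\
3. We say that $f:\RR^2\to\RR$ has \underline{bounded density} if
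\[
\Norm{f}=\sup_Q\sum_{x\in Q}|f(x)|<\infty,
\]
where $Q$ runs over the translates of the unit square. Such functions form a
vector space. Each of them is bounded and vanishes off a countable set.

\section{The approach through differences}\label{sec:differences}

\subsection{General}

Let $K+\Lambda$ be a multiple tiling at level $w$. If a translate $Q$ of the unit
square contains $N$ points of $\Lambda$, then the corresponding $N$ tiles lie in
$Q+K$. Hence $N\cdot\mathrm{area}(K)\le w\cdot\mathrm{area}(Q+K)$, and
$\delta_\Lambda$ has bounded density.

In particular, a bounded set meets only finitely many tiles. Off the edges of the
tiles, the number of tiles covering a point is therefore locally constant, and so
it equals $w$.

\subsection{The equation of a pair of edges}

\begin{theorem}\label{th:edges}
Let $K+\Lambda$ be a multiple tiling and let $E=[p,p+e]$ be an edge of $K$ which
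is parallel to at most one other edge. Then there is exactly one such edge, it is
a translate $E+\tau$ of $E$, and
\[
\Delta_e\Delta_\tau\delta_\Lambda=0 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:edges}]
For an edge $F$ let $N_F(x)=\sum_{\lambda\in\Lambda}\one_F(x-\lambda)$ be the
number of copies of $F$ through $x$. Let $\ell$ be any line parallel to $E$. Call
$x\in\ell$ \emph{exceptional} if it is an endpoint of an edge of some tile, or
lies on an edge of some tile that is not parallel to $\ell$. A bounded part of
$\ell$ has only finitely many exceptional points.

When we cross $\ell$ at a non-exceptional point $x$ we enter as many tiles as we
leave, since the level is $w$ on both sides. The tiles in question are those
having an edge through $x$ parallel to $E$. The $N_E(x)$ tiles for which this
edge is a copy of $E$ are either all entered or all left. Taking $\ell$ and $x$
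with $N_E(x)>0$, we see that $K$ has a second edge $E'$ parallel to $E$, with $K$
on the opposite side. It follows that, on every $\ell$,
\begin{equation}\label{eq:cancel}
N_E(x)=N_{E'}(x)\qquad\text{for all non-exceptional } x .
\end{equation}

Next we compare the lengths $|E|$ and $|E'|$. Let $B_R$ be the disc of radius $R$
about $0$, let $\nu(R)$ be the number of points of $\Lambda$ in $B_R$, and fix
$r$ with $K\subseteq B_r$. By \eqref{eq:cancel}, the copies of $E$ and the copies
of $E'$ have the same total length inside $B_{R+r}$. Therefore
\[
|E|\,\nu(R)\le|E'|\,\nu(R+2r).
\]
If $|E|>|E'|$ then $\nu(R)$ grows exponentially, whereas bounded density gives
$\nu(R)=O(R^2)$. By symmetry $|E|=|E'|$, so $E'=E+\tau$ for some $\tau\ne0$.

Finally, take any $y\in\RR^2$ and move through $y$ in the direction of $e$. The
jump of $N_E$ at $y$ is the number of copies of $E$ that begin at $y$ minus the
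number that end there, namely
\[
\delta_\Lambda(y-p)-\delta_\Lambda(y-p-e)=\Delta_e\delta_\Lambda(y-p-e).
\]
Likewise the jump of $N_{E'}$ at $y$ is $\Delta_e\delta_\Lambda(y-p-e-\tau)$. The
two jumps are equal, because \eqref{eq:cancel} holds just before and just after
$y$. Since $y$ is arbitrary, $\Delta_e\delta_\Lambda$ has period $\tau$.
\end{proof}

\section{Why the tilings are quasi-periodic}\label{sec:structure}

\subsection{Splitting into periodic functions}

\begin{lemma}\label{lm:split}
Suppose that $f$ has bounded density and $\Delta_a\Delta_bf=0$. Then $f=g+h$,
where $g$ and $h$ have bounded density, $g$ has period $a$ and $h$ has period
$b$. Moreover, every product of difference operators that annihilates $f$ also
annihilates $g$ and $h$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:split}]
The averages
\[
g_N(x)=\frac1N\sum_{k=0}^{N-1}f(x+ka)
\]
satisfy $\Norm{g_N}\le\Norm{f}$ and all vanish off one countable set. By the
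diagonal argument, a subsequence converges at every point to a function $g$.
Passing to the limit in finite sums gives $\Norm{g}\le\Norm{f}$. Put $h=f-g$.

As $f$ is bounded, $\Delta_ag_N(x)=(f(x+Na)-f(x))/N\to0$, so $\Delta_ag=0$. As
$\Delta_bf$ has period $a$, we have $\Delta_bg_N=\Delta_bf$ for all $N$, so
$\Delta_bh=0$. A product of difference operators that annihilates $f$ annihilates
its translates, hence each $g_N$, hence $g$ and $h$.
\end{proof}

\subsection{From periodic functions to lattices}

\begin{lemma}\label{lm:integer}
Suppose that $\delta_\Lambda=f_1+\cdots+f_m$, where each $f_j:\RR^2\to\RR$ has
bounded density and is $L_j$-periodic for some lattice $L_j$. Then the multiset
$\Lambda$ is quasi-periodic.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:integer}]
If $i\ne j$ and $L_i\cap L_j$ contains two independent vectors, then it is a
lattice, and we replace $f_i$ and $f_j$ by the single $(L_i\cap L_j)$-periodic
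function $f_i+f_j$. Repeating this, we may assume that $L_i\cap L_j$ lies in a
line through $0$ whenever $i\ne j$.

A fundamental parallelogram of $L_j$ is covered by finitely many unit squares, so
\begin{equation}\label{eq:summable}
\sum_{x\in\RR^2/L_j}|f_j(x)|<\infty .
\end{equation}

Fix $i$. Since $L_i$ has vectors in infinitely many directions, we can choose
$v\in L_i$ outside the finitely many lines above. For $j\ne i$, no non-zero
integer multiple of $v$ belongs to $L_j$. Hence, for any $x\in\RR^2$, the points
$x+kv$, $k=1,2,\ldots$, are distinct modulo $L_j$, and \eqref{eq:summable} gives
$f_j(x+kv)\to0$. On the other hand $f_i(x+kv)=f_i(x)$ for all $k$. Therefore
\[
f_i(x)=\lim_{k\to\infty}\delta_\Lambda(x+kv),
\]
and so $f_i(x)$ is a non-negative integer.

By \eqref{eq:summable} again, $f_i$ is then non-zero on only finitely many cosets
of $L_i$. Thus each $f_i$ is a finite sum, with repetitions allowed, of indicator
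functions of translates of $L_i$. Summing over $i$ completes the proof.
\end{proof}

\subsection{Application to polygons}

By Theorem \ref{th:edges}, if a polygon with the pairing property tiles multiply,
then its edges can be listed as
\[
E_1,\ E_1+\tau_1,\ \ldots,\ E_n,\ E_n+\tau_n .
\]
Let $e_i$ be the vector joining the endpoints of $E_i$, and write $\widetilde v$
for the direction $\RR v$ of a non-zero vector $v$.

\begin{theorem}[Kolountzakis]\label{th:main}
Let $K+\Lambda$ be a multiple tiling of the plane by a polygon $K$ with the
pairing property. If
\begin{equation}\label{eq:directions}
\{\widetilde{e_1},\widetilde{\tau_1}\}\cap\cdots\cap
\{\widetilde{e_n},\widetilde{\tau_n}\}=\emptyset ,
\end{equation}
then $\Lambda$ is quasi-periodic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \S\ref{sec:differences}, the function $f=\delta_\Lambda$ has bounded density
and satisfies
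\begin{equation}\label{eq:system}
\Delta_{e_i}\Delta_{\tau_i}f=0,\qquad i=1,\ldots,n .
\end{equation}
Split $\delta_\Lambda$ by Lemma \ref{lm:split} with $(a,b)=(e_1,\tau_1)$, then
split both pieces with $(a,b)=(e_2,\tau_2)$, and so on. By the last assertion of
that lemma, the pieces inherit at each step all the equations \eqref{eq:system}
and all the periods already obtained.

After $n$ steps $\delta_\Lambda$ is a sum of $2^n$ functions of bounded density.
Each of them has periods $v_1,\ldots,v_n$, for some choice of
$v_i\in\{e_i,\tau_i\}$. By \eqref{eq:directions} these vectors are not all
parallel, so two of them generate a lattice of periods. Now
Lemma \ref{lm:integer} applies.
\end{proof}

For convex polygons, condition \eqref{eq:directions} is verified as in
\cite{K00}.

\begin{theorem}[Kolountzakis]\label{th:convex}
If $K+\Lambda$ is a multiple tiling of the plane by a convex polygon $K$ other
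than a parallelogram, then $\Lambda$ is quasi-periodic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:convex}]
A convex polygon has at most two edges in any direction. By Theorem
\ref{th:edges}, $K$ has the pairing property and parallel edges have equal
length. Its vertices $p_k$, taken in cyclic order with indices modulo $2n$,
therefore satisfy $p_{k+n+1}-p_{k+n}=-(p_{k+1}-p_k)$. So $p_k+p_{k+n}$ is
constant and $K$ has a centre of symmetry, which we take to be $0$.

The midpoints of the $i$-th pair of edges are then $\pm\tau_i/2$. A line through
$0$ meets the boundary of $K$ in just two points, so the directions
$\widetilde{\tau_i}$ are distinct. The directions $\widetilde{e_i}$ are distinct
too. Hence a direction belongs to at most two of the sets in
\eqref{eq:directions}. Since $K$ is not a parallelogram we have $n\ge3$, so
\eqref{eq:directions} holds and Theorem \ref{th:main} applies.
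\end{proof}

\noindent{\bf Remarks.}\\
1. The proof also locates the lattices. At most $2^n$ different ones are needed,
and each has finite index in a lattice generated by two of the vectors
$e_1,\tau_1,\ldots,e_n,\tau_n$.\\
2. The paper \cite{K00} also extends Bolle's criterion \cite{B94} for tiling with
a given lattice, and proves, as a tool, a theorem on general multisets whose
Fourier Transform has discrete support. We neither use nor reprove these two
results.\\
3. Polygons with all edges parallel to the axes are not covered by Theorem
\ref{th:main}. For their tilings at level $1$ see the recent work of de Dios
Pont, Greb\'{\i}k, Greenfeld and Madrid \cite{DGGM}.

\renewcommand{\refname}{4\quad Bibliography}
\end{document}
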